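\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\HW}{\mathsf{HW}}
\newcommand{\kw}{\mathsf{kw}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\maps}{maps}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
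\DeclareMathOperator{\pcd}{pcd}
\DeclareMathOperator{\pvcd}{pvcd}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Algebraic Cobordism and the Exponent of \'Etale Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 14F42, 19E15, 55P42}
\keywords{Motivic homotopy theory, \'etale descent, Bott elements, algebraic cobordism, valuation rings.}

\begin{document}

\begin{abstract}
Elmanto, Levine, Spitzweck and {\O}stv{\ae}r proved that an $\MGL$-module, reduced modulo $\ell^\nu$, acquires \'etale hyperdescent when a Bott element $\tau$ is inverted. We determine how much of this inversion is needed. Let the base have finite valuative dimension, and let $d$ be the largest $\ell$-cohomological dimension of a residue field. Then $\tau^m$ annihilates the failure of descent on the small \'etale site, for all modules and all hypercovers at once, if and only if its weight is at least $d$. The upper bound extends to all motivic spectra. It comes from a comparison theorem in which nothing is inverted: up to a correction at real points, a $d$-effective spectrum has the same mod $\ell$ global sections as its \'etale localization. We also prove an integral version, and show by an example that the dimension hypothesis cannot be dropped.
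\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology theories represented in the stable motivic homotopy category $\SH(S)$ are Nisnevich sheaves, and they are rarely \'etale sheaves. Motivic cohomology gives the simplest example. For a field $k$ the group $H^{n,q}(k;\ZZ/\ell)$ vanishes when $n>q$, whereas Galois descent would identify it with $H^n_{\et}(k,\mu_\ell^{\otimes q})$. This discrepancy disappears once the weight $q$ reaches the cohomological dimension of $k$. We show that the same threshold governs all motivic spectra, over a general base.

By a \emph{small hypercover} we mean an \'etale hypercover $U_\bullet\to U$ of an \'etale $S$-scheme. The \emph{descent defect} of $E\in\SH(S)$ is the spectrum
\[
\Def(U_\bullet;E)=\fib\big(\Gamma(U,E)\to\lim_\Delta\Gamma(U_\bullet,E)\big).
\]
Descent theorems in the style of Thomason say that the defects of a Bott-inverted spectrum vanish. We ask for a quantitative statement.

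\begin{question}\label{qn}
Does a single power of the Bott element annihilate the defects of all spectra and all small hypercovers? If so, which is the least such power?
\end{question}

\subsubsection{Earlier work}
Thomason proved \'etale descent for Bott-inverted $K$-theory \cite{Tho85}, and later bounded the powers of the Bott element needed in that case \cite{Tho86}. Elmanto, Levine, Spitzweck and {\O}stv{\ae}r \cite[Theorem 1.6]{ELSO} showed that $E/\ell^\nu[\tau^{-1}]$ is the \'etale localization of $E/\ell^\nu$ for every $\MGL$-module $E$. Their base is a Noetherian $\ZZ[1/\ell]$-scheme of finite dimension whose residue fields have finite $\ell$-cohomological dimension. Bachmann, Elmanto and {\O}stv{\ae}r \cite[Theorem 1.2]{BEO} extended this to all $(\ell,\rho)$-complete motivic spectra, given a suitable Bott self map. They allow non-Noetherian bases of finite dimension and finite \emph{virtual} cohomological dimension. Both theorems concern the full Bott telescope, and neither gives an exponent.

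Comparisons in a range are known for particular spectra or particular bases. For motivic cohomology they are due to Suslin \cite{Sus} and to Rost and Voevodsky \cite{Voe}, and over general schemes to Bachmann, Elmanto and Morrow \cite{BEM}. For $K$-theory over general schemes of finite dimension see Clausen and Mathew \cite{CM}. Bachmann, Burklund and Xu \cite[\S6]{BBX} compare $\MGL$ and the sphere with their \'etale localizations in large Chow degrees. Levine \cite{Lev} treats all effective torsion spectra over an algebraically closed field of characteristic zero, and Heller and Ormsby \cite{HO} treat the sphere over a real closed field.

\subsubsection{Main result}
Put $\vcd_\ell(k)=\cd_\ell(k(\sqrt{-1}))$. Following \cite{BBX}, write
\[
\pcd_\ell(S)=\sup_{s\in S}\cd_\ell(k(s)),\qquad \pvcd_\ell(S)=\sup_{s\in S}\vcd_\ell(k(s)).
\]
A \emph{Bott element of weight $e\geq1$} is a map $\tau\colon\one\to\Sigma^{0,e}\MGL/\ell^\nu$ whose image in $H^0_{\et}(S,\mu_{\ell^\nu}^{\otimes e})$ generates every stalk. For an $\MGL$-module $E$, it acts on $E/\ell^\nu$ through a unital pairing of Moore spectra. When $\ell^\nu=2$ we let a mod $4$ Bott element act, as in \cite{ELSO}. Recall that the valuative dimension of a Noetherian scheme is its Krull dimension.

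\begin{theorem}\label{thm:main}
Let $S$ be a $\ZZ[1/\ell]$-scheme of finite valuative dimension with $d=\pcd_\ell(S)<\infty$, and let $\tau$ be a Bott element of weight $e$. For $m\geq0$ the following are equivalent:
\begin{enumerate}
\item $me\geq d$.
\item For every $\MGL_S$-module $E$ and every small hypercover, the map
\[
\tau^m\colon\Def(U_\bullet;E/\ell^\nu)\to\Def(U_\bullet;\Sigma^{0,me}E/\ell^\nu)
\]
is null.
\item The map in \textup{(2)} is null when $E=\MZ$ and $U_\bullet\to U$ is the nerve of any finite Galois cover of an \'etale $S$-scheme.
\end{enumerate}
\end{theorem}

The exponent in Question~\ref{qn} is therefore exactly $\lceil d/e\rceil$, on every such scheme. For example, on a complex variety of dimension $n\geq1$, with arbitrary singularities and $e=1$, the power $\tau^n$ suffices and $\tau^{n-1}$ does not. The upper bound needs no orientation, and it uses nothing about $\tau$ except its weight.

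\begin{theorem}\label{thm:all}
Let $S$ be a $\ZZ[1/\ell]$-scheme of finite valuative dimension with $\pvcd_\ell(S)\leq d$. Let $N$ be a $d$-effective spectrum on which $\ell$ and $\rho$ act nilpotently, and let $x\colon\one\to N$ be any map. Then
\[
x\colon\Def(U_\bullet;E)\to\Def(U_\bullet;N\wedge E)
\]
is null for every $E\in\SH(S)$ and every small hypercover. In particular, for any self map $\tau\colon P\to\Sigma^{0,e}P$, the power $\tau^m$ annihilates $\Def(U_\bullet;P\wedge E)$ in each of the following cases:
\begin{enumerate}
\item $P=\one/\ell^\nu$, no residue field of $S$ is formally real, and $me\geq d$;
\item $P=\one/(\ell^\nu,\rho^r)$ and $me\geq d+r$.
\end{enumerate}
\end{theorem}

\subsubsection{The comparison theorem}
Both results are deduced from the following statement about the \'etale localization $E^{\et}$.

\begin{theorem}\label{thm:comp}
Let $S$ be a $\ZZ[1/\ell]$-scheme of finite valuative dimension with $\pvcd_\ell(S)\leq d$. For every $d$-effective $E\in\SH(S)$ the square
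\[
\begin{CD}
\Gamma(S,E/\ell)@>>>\Gamma(S,E^{\et}/\ell)\\
@VVV @VVV\\
\Gamma(S,E[\rho^{-1}]/\ell)@>>>\Gamma(S,E^{\et}[\rho^{-1}]/\ell)
\end{CD}
\]
is cartesian, where $\rho$ is inverted in $\SH(S)$. The top map is an equivalence if $\rho$ acts nilpotently on $E/\ell$.

The range is optimal. If $\pvcd_\ell(S)=d\geq1$, then over some \'etale $S$-scheme both conclusions fail for each of $\Sigma^{0,d-1}\one$, $\Sigma^{0,d-1}\MGL$ and $\Sigma^{0,d-1}\MZ$.
\end{theorem}

No compactness, cellularity or connectivity is required of $E$. The lower left corner is real \'etale cohomology \cite{Bac18}. The nilpotence of $\rho$ is automatic if no residue field is formally real, and also if $E$ is an $\MGL$-module and $\pcd_\ell(S)$ is finite. Levine's theorem is the case $d=0$ over an algebraically closed field.

\subsubsection{Integral statement}
Let $J$ be a set of primes. A spectrum is \emph{$J$-local} if the primes outside $J$ act invertibly on it.

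\begin{theorem}\label{thm:integral}
Let $S$ have finite valuative dimension. Suppose that every $\ell\in J$ is invertible on $S$ and satisfies $\pcd_\ell(S)\leq d$. Let $E\in\SH(S)$ be $d$-effective and $J$-local. If $E$ is an $\MGL$-module, or if no residue field of $S$ is formally real, then $\Gamma(S,E)\to\Gamma(S,E^{\et})$ is an equivalence.
\end{theorem}

\subsubsection{The dimension hypothesis}
The dimension of $S$ appears in none of our bounds. It is natural to hope that they hold for all schemes, at least for finite Galois covers. They do not.

\begin{theorem}\label{thm:counter}
Let $\ell\geq5$. There is a $\overline{\QQ}$-algebra $R$, all of whose residue fields have cohomological dimension at most $1$, with the following properties.
\begin{enumerate}
\item The map from $K_i(R;\ZZ/\ell)$ to the $i$th Bott-inverted mod $\ell$ $K$-group of $R$ is not surjective for any $i\geq0$.
\item For the weight one Bott element $\tau$ and every $m\geq 0$, there are a $\KGL$-module $E$ and a finite Galois cover of $\Spec R$ such that $\tau^m$ is nonzero on the defect of $E/\ell$.
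\end{enumerate}
\end{theorem}

We do not treat primes that are not invertible on the base, or schemes of finite Krull dimension and infinite valuative dimension. We do not claim that the bound $d+r$ in Theorem~\ref{thm:all}(2) is optimal.

\subsubsection{Organization}
Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:etale} establishes the formal properties of the comparison map. Section~\ref{sec:reductions} contains two reductions, from the sphere to motivic cohomology and from schemes to valuation rings. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}--\ref{thm:comp}. The reason for the sharp bound is that compactifying a smooth scheme of relative dimension $n$ raises the cohomological dimension by at most $n$, while duality raises the weight by exactly $n$. So it suffices to understand the sphere, provided we do so on singular schemes. Section~\ref{sec:applications} contains the integral statement and other consequences, and Section~\ref{sec:counter} the counterexample. The appendix proves a fact about Witt cohomology that is needed at the prime $2$.

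\subsubsection{Conventions}
\begin{itemize}
\item Base schemes are quasi-compact and quasi-separated. In Sections~\ref{sec:prelim}--\ref{sec:proofs} they lie over $B=\Spec\ZZ[1/\ell]$.
\item $\Gamma(X,E)$ is the mapping spectrum $\maps(\one_X,E_X)$. Truncations of spectra are indexed homologically.
\item $E\to E^{\et}$ is localization at the \'etale hypercovers, and $E$ is \emph{acyclic} if $E^{\et}\simeq0$.
\item We write $E\tw q=\Sigma^{q,q}E$. The Hopf map is $\eta\colon\one\tw1\to\one$, and $\rho\colon\one\to\one\tw1$ is the class of $-1$. We put
\[
\one/(\ell^\nu,\rho^r)=\one/\ell^\nu\wedge\cof(\rho^r\colon\one\to\one\tw r),\qquad M=\one/(\ell,\rho).
\]
Recall that the square of any of these maps acts as zero on its cofiber.
\item The \emph{$d$-effective} spectra form the localizing subcategory generated by the $\Sigma^\infty_+Y\tw d$ with $Y$ smooth.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

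\subsection{Continuity and excision}
An \emph{abstract blowup} consists of a closed subscheme $Z\subset X$ with quasi-compact complement and a proper morphism $X'\to X$ which is an isomorphism over $X\smallsetminus Z$. A presheaf $F$ satisfies \emph{excision} if
\[
F(X)\simeq F(X')\times_{F(X'\times_XZ)}F(Z)
\]
for all abstract blowups. For $A\in\SH(B)$, the presheaf $\Gamma(-,A)$ satisfies Nisnevich descent and excision. It is also \emph{continuous}: it takes cofiltered limits with affine transition maps to colimits. See \cite{Cis} and \cite[Appendix C]{Hoy}. Excision is usually stated for finitely presented squares, and the general case follows by continuity.

The functor $\Gamma(X,-)$ preserves colimits. If $X$ has finite Krull dimension, pullback to the residue fields is conservative on $\SH(X)$ \cite[Proposition B.3]{BH}.

\begin{lemma}\label{lem:nil}
Let $S$ have finite Krull dimension.
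\begin{enumerate}
\item If $\ell$ is odd, then $M[\eta^{-1}]\simeq0$.
\item If no residue field of $S$ is formally real, then $\rho$ is nilpotent on $\one_S$.
\item If $\pcd_\ell(S)<\infty$, then $\rho$ is nilpotent on $E/\ell^\nu$ for every $\MGL$-module $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a field we have Morel's relations $(2+\eta\rho)\eta=0=(2+\eta\rho)\rho$. Moreover $\eta$ is zero on $\MGL$, and $\rho$ is nilpotent unless the field is formally real. Checking on residue fields, we obtain (1), the vanishing of $\MGL[1/2,\rho^{-1}]$, and in case (2) the vanishing of $\one[\rho^{-1}]$. Compactness of the unit gives (2), and also (3) for odd $\ell$. For $\ell=2$, (3) follows from (2).
\end{proof}

\subsection{Dimension}\label{ss:dim}
The valuative dimension $\dim_vX$ is the supremum of the ranks of the valuations, on residue fields of $X$, that have a center on $X$. It is at least the Krull dimension. Its finiteness passes to schemes of finite type. It does not increase under \'etale maps, closed immersions or proper birational maps of integral schemes. If finite, it drops on a closed subscheme containing no generic point. See \cite[\S2.3]{EHIK}.

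On a spectral space of finite Krull dimension, a sheaf of spectra with zero stalks is zero. The same holds on the Nisnevich site of a scheme of finite Krull dimension \cite[Theorems 3.12 and 3.18]{CM}. The \'etale $\ell$-cohomological dimension of $X$ is at most $\dim X+\pcd_\ell(X)$ \cite[Corollary 3.29]{CM}.

We use two standard facts about fields. An extension of transcendence degree $n$ raises $\vcd_\ell$ by at most $n$. If $\kappa$ is the residue field of a valuation of $K$, then $\vcd_\ell(\kappa)\leq\vcd_\ell(K)$, because the decomposition group splits over the absolute Galois group of $\kappa$ \cite[\S2]{KPR}.

\subsection{Motivic cohomology, connectivity and slices}
Let $a_1,a_2,\dots$ be polynomial generators of the Lazard ring, and put $H=\MGL/(a_1,a_2,\dots)\in\SH(B)$. By the theorem of Hopkins, Morel, Hoyois and Spitzweck, $H/\ell\simeq\MZ/\ell$ \cite[Theorem 11.3]{Spi}. Over a field, $(\MZ/\ell)^{\et}$ represents \'etale cohomology with coefficients in $\mu_\ell^{\otimes *}$ \cite[\S2.4]{ELSO}. We need three further theorems. The first includes the norm residue theorem.

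\begin{theorem}[{\cite[Theorems 1.1 and 1.6]{BEM}}]\label{thm:BEM}
On $B$-schemes there are multiplicative equivalences
\[
\Gamma(-,\Sigma^{0,q}\MZ/\ell^\nu)\simeq L_{\cdh}\,\tau_{\geq-q}R\Gamma_{\et}(-,\mu_{\ell^\nu}^{\otimes q}).
\]
Both sides vanish for $q<0$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.12]{BK}}]\label{thm:conn}
Let $X$ be henselian local of valuative dimension $n<\infty$. Then $\Gamma(X,\Sigma^\infty_+Y\tw q)$ is $(-n)$-connective for every smooth $X$-scheme $Y$ and every $q\in\ZZ$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BEO}}]\label{thm:slice}
Let $k$ be a field of characteristic different from $\ell$ with $\vcd_\ell(k)<\infty$. Let $E\in\SH(k)$ be bounded below in the homotopy $t$-structure, with $\ell$ and $\rho$ acting nilpotently. Then the filtration of $\pi_{*,*}E$ by the images of the effective covers $f_nE$ is separated.
\end{theorem}

\section{Some \'etale finiteness results}\label{sec:etale}

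Our aim is to prove vanishing results for
\[
\Phi(X,E)=\fib\big(\Gamma(X,E\wedge M)\to\Gamma(X,E^{\et}\wedge M)\big).
\]
Call a scheme \emph{bounded} if its Krull dimension and $\pvcd_\ell$ are finite. Call a cofiltered system bounded if its transition maps are affine and these two numbers are uniformly bounded. The limit of such a system is bounded.

\subsection{The \'etale term}
Let $\Sp(X_{\et})$ be the category of hypercomplete sheaves of spectra on the small \'etale site. By Bachmann's rigidity theorem \cite{Bac21}, \cite[Theorem 3.1]{Bac21b}, its $\ell$-completion is equivalent to that of the category of \'etale local motivic spectra. We obtain a symmetric monoidal, colimit preserving functor
\[
r\colon\SH(X)\to\Sp(X_{\et})^\wedge_\ell
\]
which commutes with pullback. The object $L=r(\one\tw1)$ is invertible, and its stalks are $\ell$-adically equivalent to $S^1$. We have $L\otimes\ZZ/\ell\simeq\mu_\ell[1]$, and $\rho$ corresponds to the Kummer class of $-1$ \cite[\S3]{Bac21}.

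For a sheaf $N$ killed by a power of $\ell$, put
\[
T(X,N)=\cof\big(\Gamma(X_{\et},N)\xrightarrow{\rho}\Gamma(X_{\et},N\otimes L)\big).
\]
Then $\Gamma(X,E^{\et}\wedge M)\simeq T(X,r(E)/\ell)$.

\begin{lemma}\label{lem:amplitude}
Let $X$ be bounded and put $c=\dim X+\pvcd_\ell(X)$. If $N$ is $m$-connective and killed by a power of $\ell$, then $T(X,N)$ is $(m-c)$-connective.
\end{lemma}

\begin{proof}
First let $N$ be a sheaf of $\ZZ/\ell$-vector spaces. For odd $\ell$, the claim is the bound on cohomological dimension in \S\ref{ss:dim}. For $\ell=2$, let $p\colon X[\sqrt{-1}]\to X$ be the double cover. Then $\rho$ is the boundary map of the exact sequence $0\to N\to p_*p^*N\to N\to0$. Hence $T(X,N)\simeq R\Gamma_{\et}(X[\sqrt{-1}],N)[1]$, and the same bound applies.

Taking extensions gives the claim when $N$ has finitely many nonzero homotopy sheaves. In general $N\simeq\lim\tau_{\leq j}N$, because the $\ell$-cohomological dimension is \'etale locally at most $c$ \cite[Proposition 2.10]{CM}. The functor $-\otimes L[-1]$ is $t$-exact on the sheaves in question, as one sees on stalks. So $T(X,N)\simeq\lim T(X,\tau_{\leq j}N)$. The $j$th layer of this tower is $(j-c)$-connective, which proves the lemma.
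\end{proof}

\subsection{Properties of the comparison map}

\begin{proposition}\label{prop:formal}
The following hold on bounded schemes.
\begin{enumerate}
\item The functor $\Phi(X,-)$ preserves colimits.
\item The presheaf $\Phi(-,\one\tw q)$ satisfies Nisnevich descent and excision, and is continuous for bounded systems.
\item If $X$ is henselian local with closed point $x$, then $\Gamma(X,\one\tw q^{\et}\wedge M)\simeq\Gamma(x,\one\tw q^{\et}\wedge M)$. Here each localization is formed over the scheme in question.
\item Let $p\colon X\to S$ be a finitely presented closed subscheme of $\PP^N_S$. Then $\Phi(S,p_*p^*E)\simeq\Phi(X,p^*E)$ for all $E\in\SH(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2) only the \'etale term needs an argument. Lemma~\ref{lem:amplitude} gives
\begin{equation}\label{eq:trunc}
\pi_iT(X,N)\cong\pi_iT(X,\tau_{\leq j}N)\qquad\text{for }j>i+c.
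\end{equation}
The functor $E\mapsto r(E)/\ell\in\Sp(X_{\et})$ preserves sums, and its values are killed by $\ell^2$. Truncation preserves sums, and so does \'etale cohomology on sheaves that are uniformly bounded above. This proves (1).

The sheaf $r(\one\tw q)/\ell$ is $q$-connective and pulled back from $B$. So \eqref{eq:trunc} reduces (2) and (3) to the cohomology of torsion abelian sheaves pulled back from $B$. There the statements are classical, excision being a consequence of proper base change.

For (4), write $p=\pi i$ with $\pi\colon\PP^N_S\to S$. The functor $\pi_*$ preserves \'etale local objects, since $\pi^*$ preserves acyclic ones. It also preserves acyclic objects, because it is the composite of $\pi_\#$ and a Thom twist. Hence it commutes with \'etale localization, and $\Phi(S,p_*p^*E)\simeq\Phi(\PP^N_S,i_*p^*E)$. The sheaf $r(i_*p^*E)/\ell$ vanishes off $X$ and restricts to $r(p^*E)/\ell$ on $X$. It is therefore the direct image of the latter, and (4) follows.
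\end{proof}

\section{Two reductions}\label{sec:reductions}

\subsection{From the sphere to motivic cohomology}

\begin{lemma}\label{lem:devissage}
Let $\Theta\colon\SH(B)\to\Sp$ preserve colimits, and let $q_0\in\ZZ$. Suppose that the spectra $\Theta(\one\tw q)$ for $q\geq q_0$ are uniformly bounded below, and that $\Theta(H\tw q)\simeq0$ for $q\geq q_0$. Then $\eta\colon\Theta(\one\tw{q+1})\to\Theta(\one\tw q)$ is an equivalence for $q\geq q_0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the subcategory generated under colimits and extensions by the $\Sigma^i\one\tw j$ with $i\geq2$ and $j\geq0$. Filter a Grassmannian by the codimension of its Schubert cells and apply purity. This builds the corresponding stage of $\MGL$ from cells $\Sigma^j\one\tw j$, one for each Schubert cell of codimension $j$. The cells with $j\leq1$ form the Thom spectrum over $\PP^1$, which is $\one/\eta$. Hence the cofiber of $\one/\eta\to\MGL$ lies in $\mathcal C$. So does the cofiber of $\MGL\to H$, which is built from spectra $\Sigma^{j+s}\MGL\tw j$ with $j,s\geq1$. Thus $Q=\cof(\one/\eta\to H)$ lies in $\mathcal C$.

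Put $P_q=(\one/\eta)\tw q$. Suppose that the $\Theta(P_q)$ with $q\geq q_0$ are not all zero, and let $c$ be the least degree in which one of them has nonzero homotopy. Since $\Theta(H\wedge P_q)\simeq0$, the spectrum
\[
\Theta(P_q/\eta)\simeq\Sigma^{-1}\Theta(Q\wedge P_q)
\]
is $(c+1)$-connective. So $\eta\colon\pi_c\Theta(P_{q+1})\to\pi_c\Theta(P_q)$ is surjective for all $q\geq q_0$. But $\eta^2$ is null on $\one/\eta$, so all these groups vanish. This is a contradiction.
\end{proof}

\subsection{From schemes to valuation rings}
Hypercompleteness of the cdh topos \cite{EHIK} allows one to test vanishing on \emph{all} henselian valuation rings. We can afford only those of small cohomological dimension, so we argue directly. The local rings in Step 3 below are the semi-valuation rings of Temkin \cite{Tem}.

\begin{lemma}\label{lem:valuative}
Let $F$ be a presheaf of spectra on bounded schemes which satisfies Nisnevich descent and excision, and is continuous for bounded systems. Suppose that $F(V)\simeq0$ for every henselian valuation ring $V$ of finite rank with $\pvcd_\ell(V)\leq d$. Then $F(X)\simeq0$ whenever $\dim_vX<\infty$ and $\pvcd_\ell(X)\leq d$.
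\end{lemma}

\begin{proof}
Call a valuation ring \emph{small} if it has finite rank and its fraction field has $\vcd_\ell\leq d$. By \S\ref{ss:dim} it then has $\pvcd_\ell\leq d$, and its quotients by prime ideals are small. The local rings of its Nisnevich site are small henselian valuation rings. So $F$ vanishes on all small valuation rings. Note also that $F(X)\simeq F(X_{\mathrm{red}})$ by excision.

We induct on $n=\dim_vX$, starting from the empty scheme. By Zariski descent we may assume $X=\Spec R$. Suppose that $x\in\pi_*F(X)$ is nonzero.

\emph{Step 1: we may assume $X$ integral.} By continuity and Zorn's lemma, there is a minimal closed subscheme on which $x$ is nonzero. Replace $X$ by it. Then $X$ is reduced and nonempty. Suppose that $f\in R$ is a nonzero zero divisor. Then $V(f)$ and $V(\Ann f)$ are proper closed subschemes, and they form an abstract blowup. Their intersection contains no generic point of $X$, so $F$ vanishes on it by induction. Hence $F(X)\simeq F(V(f))\times F(V(\Ann f))$, contradicting minimality.

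\emph{Step 2: $x$ dies on a modification.} By a modification we mean a proper birational map $X'\to X$ with $X'$ integral. We have $\dim X'\leq n$, and therefore $\pvcd_\ell(X')\leq d+n$. Let $\mathcal B$ be a cofiltered family of modifications, and let $Z\subset X$ be closed. Then
\begin{equation}\label{eq:RZ}
\colim_{X'\in\mathcal B}F(X'\times_XZ)
\end{equation}
is the spectrum of global sections of a sheaf on the spectral space $\lim_{\mathcal B}X'$, which has dimension at most $n$. By continuity, the stalks of this sheaf are the spectra $F(\Spec A\times_XZ)$, where $A=\colim\mathcal O_{X',x'}$ runs over the local rings of the limit. If these all vanish, so does \eqref{eq:RZ}.

Take $Z=X$, and let $\mathcal B$ consist of all modifications. The rings $A$ are valuation rings of the function field with center on $X$, so they are small. Hence $x$ dies on some modification. Choose a nonzero finitely generated ideal $I\subset R$ such that this modification is an isomorphism over $U=X\smallsetminus V(I)$.

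\emph{Step 3: modifications away from $U$ change nothing.} Now take $Z=V(I)$, and let $\mathcal B$ consist of the modifications that are isomorphisms over $U$. Let $A$ be a local ring of the limit at a point over $Z$. Every finitely generated ideal of $A$ that contains a power of $I$ is principal. Indeed, it comes from an ideal of finite type on some $X'$ that contains the same power of $I$, and the blowup of that ideal belongs to $\mathcal B$. In particular $IA=(f)$ for a nonzero nonunit $f$.

Put $\mathfrak p=\bigcap_mf^mA$. If $a\notin f^mA$, then the principal ideal $(a,f^m)$ of the local ring $A$ is generated by $a$. So the complement of $\mathfrak p$ is the set of divisors of powers of $f$. It follows that $\mathfrak p$ is prime, and that of any two elements outside $\mathfrak p$ one divides the other. Thus $A/\mathfrak p$ is a valuation ring with center on $X$. As $f\notin\mathfrak p$, its fraction field is a residue field of $U$. So $A/\mathfrak p$ is small, and so is its quotient $(A/IA)_{\mathrm{red}}$. Hence \eqref{eq:RZ} vanishes.

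By induction $F(Z)\simeq0$. Excision now gives $F(X)\simeq\colim_{\mathcal B}F(X')$, and Step 2 shows that $x=0$. This is a contradiction.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

We show that $\Phi$ vanishes in the following order:
\begin{enumerate}
\item for twists of the sphere over a field (Proposition~\ref{prop:field});
\item for twists of the sphere over a general base (Corollary~\ref{cor:sphere});
\item for all $d$-effective spectra (Proposition~\ref{prop:general}).
\end{enumerate}
We then construct the classes that give the lower bounds, and deduce the theorems.

\subsection{Field case}

\begin{proposition}\label{prop:field}
If $\vcd_\ell(k)\leq d$, then $\Phi(k,\one\tw q)\simeq0$ for $q\geq d$.
\end{proposition}

\begin{proof}
By the norm residue theorem, the cofiber of
\[
\Gamma(k,\Sigma^{0,q}\MZ/\ell)\to R\Gamma_{\et}(k,\mu_\ell^{\otimes q})
\]
has cohomology groups $H^j(k,\mu_\ell^{\otimes q})$ in degrees $j>q$, and no others. Let $q\geq d$. For odd $\ell$ these groups vanish. For $\ell=2$, multiplication by $\rho$ is an isomorphism $H^j(k,\ZZ/2)\to H^{j+1}(k,\ZZ/2)$ for $j>d$, by the exact sequence of the cover $k[\sqrt{-1}]$. In both cases $\Phi(k,H\tw q)\simeq0$.

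The spectra $\Phi(k,\one\tw q)$ with $q\geq d$ are uniformly bounded below, by Theorem~\ref{thm:conn} and Lemma~\ref{lem:amplitude}. By Lemma~\ref{lem:devissage}, $\eta$ identifies them all with one another.

Fix $i$. The \'etale term is $(q-d)$-connective by Lemma~\ref{lem:amplitude}. So for all large $q$ we have
\[
\pi_i\Phi(k,\one\tw q)\cong\pi_i\Gamma(k,M\tw q).
\]
Every element of the right-hand group therefore lifts along $\eta^n\colon M\tw{q+n}\to M\tw q$, for every $n$. The source of this map is $(q+n)$-effective. So the element lies in every step of the slice filtration, and it is zero by Theorem~\ref{thm:slice}.
\end{proof}

\subsection{The sphere over a general base}
The following auxiliary lemma is a form of Gabber rigidity. We deduce it from its analogues for motivic and Witt cohomology.

\begin{lemma}\label{lem:rigid}
Let $V$ be a henselian valuation ring of finite rank with residue field $\kappa$. Then $\Gamma(V,M\tw q)\to\Gamma(\kappa,M\tw q)$ is an equivalence for all $q$.
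\end{lemma}

\begin{proof}
For $A\in\SH(B)$ put $\Theta(A)=\fib(\Gamma(V,A\wedge M)\to\Gamma(\kappa,A\wedge M))$. This functor preserves colimits. By Theorem~\ref{thm:conn}, it is uniformly bounded below on the connective part of the homotopy $t$-structure.

Henselian valuation rings are points of the cdh topology, and \'etale cohomology takes the same value on $V$ and on $\kappa$. So Theorem~\ref{thm:BEM} gives $\Theta(H\tw q)\simeq0$ for all $q$. Lemma~\ref{lem:devissage}, applied for every $q_0$, gives
\[
\Theta(\one\tw q)\simeq\Theta(\one[\eta^{-1}]).
\]
For odd $\ell$ this vanishes by Lemma~\ref{lem:nil}(1).

For $\ell=2$, Bachmann \cite[\S\S1 and 3]{Bac22} constructs a connective spectrum $\kw\in\SH(B)$ and cofiber sequences
\[
\one[\eta^{-1}]_{(2)}\to\kw_{(2)}\to\Sigma^4\kw_{(2)},\qquad\Sigma^4\kw\to\kw\to\HW,
\]
where $\HW$ represents the cohomology of the Witt sheaf. The first of these is due to Bachmann and Hopkins over fields. By Proposition~\ref{prop:witt}, $\Theta(\HW)\simeq0$. So $\Theta(\kw)$ is $4$-periodic and bounded below, hence zero. The first sequence gives $\Theta(\one[\eta^{-1}])\simeq0$.
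\end{proof}

\begin{corollary}\label{cor:sphere}
If $\dim_vX<\infty$ and $q\geq\pvcd_\ell(X)$, then $\Phi(X,\one\tw q)\simeq0$.
\end{corollary}

\begin{proof}
Let $V$ be a henselian valuation ring of finite rank with $\pvcd_\ell(V)\leq q$. Lemma~\ref{lem:rigid} and Proposition~\ref{prop:formal}(3) give $\Phi(V,\one\tw q)\simeq\Phi(\kappa,\one\tw q)$. This vanishes by Proposition~\ref{prop:field}. By Proposition~\ref{prop:formal}(2), Lemma~\ref{lem:valuative} applies.
\end{proof}

\subsection{General case}

\begin{proposition}\label{prop:general}
If $\dim_vS<\infty$ and $\pvcd_\ell(S)\leq d$, then $\Phi(S,E)\simeq0$ for every $d$-effective $E\in\SH(S)$.
\end{proposition}

\begin{proof}
By Zariski descent we may assume that $S$ is affine. By Proposition~\ref{prop:formal}(1) we may assume that $E=\Sigma^\infty_+Y\tw d$, where $Y$ is affine and \'etale over some $\Aff^n_S$.

By Zariski's main theorem, $Y$ is open in a scheme $X$ which is finite and finitely presented over $\PP^n_S$. Let $Z$ be a finitely presented closed complement. Both $p\colon X\to S$ and $p'\colon Z\to S$ embed in projective spaces over $S$, since $S$ is affine. The tangent bundle of $f\colon Y\to S$ is trivial, so purity gives $\Sigma^\infty_+Y\simeq\Sigma^{2n,n}f_!\one$. The localization sequence then gives
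\[
E\simeq\Sigma^n\fib\big(p_*\one\tw{d+n}\to p'_*\one\tw{d+n}\big).
\]
By Proposition~\ref{prop:formal}(4),
\[
\Phi(S,E)\simeq\Sigma^n\fib\big(\Phi(X,\one\tw{d+n})\to\Phi(Z,\one\tw{d+n})\big).
\]
The residue fields of $X$ have transcendence degree at most $n$ over those of $S$. So $X$ and $Z$ have $\pvcd_\ell\leq d+n$, and both terms vanish by Corollary~\ref{cor:sphere}.
\end{proof}

\subsection{Lower bounds}\label{ss:lower}
Let $k$ be a finite separable extension of a residue field of $S$, with $\cd_\ell(k)=d$ and $1\leq d<\infty$. The group $H^d(-,\ZZ/\ell)$ is nonzero on an $\ell$-Sylow subgroup of the absolute Galois group. After a further finite extension, we may thus assume that $\mu_\ell\subset k$ and $H^d(k,\ZZ/\ell)\neq0$. As $d$ is the top degree, $H^d(k,\ZZ/\ell^\nu)\neq0$ as well. Choose a finite Galois extension $K/k$ with group $G$, and a class $a\in H^d(G,\ZZ/\ell^\nu)$ whose inflation to $k$ is nonzero.

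Spread out $K/k$ to a $G$-torsor $Y\to U$, where $U$ is \'etale over $S$ and has a point with residue field $k$. Constant sections turn $a$ into a class
\[
a\in\pi_{-d}\,\Gamma(Y,\MZ/\ell^\nu)^{hG}.
\]

\begin{lemma}\label{lem:lower}
Let $w<d$, and let $t\in H^{0,w}(U;\ZZ/\ell^\nu)$ generate $\mu_{\ell^\nu}^{\otimes w}$. Then $ta$ is not in the image of
\[
H^{d,w}(U;\ZZ/\ell^\nu)\to\pi_{-d}\,\Gamma(Y,\Sigma^{0,w}\MZ/\ell^\nu)^{hG}.
\]
Its image in $\pi_{-d}\Gamma(U,\Sigma^{0,w}\MZ^{\et}/\ell^\nu)$ does not come from $H^{d,w}(U;\ZZ/\ell^\nu)$ either.
\end{lemma}

\begin{proof}
Restrict to $k$. The image of $ta$ in $H^d_{\et}(k,\mu_{\ell^\nu}^{\otimes w})$ is nonzero by construction. But $H^{d,w}(k;\ZZ/\ell^\nu)=0$, because $w<d$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\Psi(E)$ be the fiber of the top map of the square. Then $\Phi(S,E)$ is the cofiber of $\rho\colon\Psi(E)\to\Psi(E\tw1)$. By Proposition~\ref{prop:general}, all maps in the sequence
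\[
\Psi(E)\to\Psi(E\tw1)\to\Psi(E\tw2)\to\cdots
\]
are equivalences. Its colimit is the fiber of the bottom map, so the square is cartesian. If $\rho$ is nilpotent on $E/\ell$, both bottom terms vanish.

For optimality, apply \S\ref{ss:lower} to $S[\sqrt{-1}]$ with $\nu=1$. We may assume that $U$ carries a primitive $\ell$th root of unity, and we let $t$ be the $(d-1)$st power of the corresponding class in $H^{0,1}(U;\ZZ/\ell)$. By Lemma~\ref{lem:lower}, $\Psi(\Sigma^{0,d-1}H)\not\simeq0$ over $U$. On $U$ the map $\rho$ is nilpotent, so the bottom row of the square vanishes and $\Psi$ vanishes on $d$-effective spectra. The cofibers of $\one\to\MGL$ and $\MGL\to H$ are $1$-effective. Hence $\Psi$ takes the same nonzero value on the three spectra in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put
\[
D=\cof\big(\colim\Sigma^\infty_+U_\bullet\to\Sigma^\infty_+U\big),
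\]
so that $\Def(U_\bullet;E)=\maps(D,E)$. The spectrum $D$ is acyclic and effective, and it is built by colimits from affine \'etale $S$-schemes. So $N\wedge D$ is $d$-effective, and $\ell$ and $\rho$ act nilpotently on it. By Theorem~\ref{thm:comp}, it has the same sections as its \'etale localization over every affine \'etale $S$-scheme. Therefore
\[
\maps(D,N\wedge D)\simeq\maps(D,(N\wedge D)^{\et})\simeq0.
\]
In particular
\begin{equation}\label{eq:null}
x\wedge D\colon D\to N\wedge D\quad\text{is null.}
\end{equation}
The map in the theorem factors as
\[
\maps(D,E)\xrightarrow{N\wedge-}\maps(N\wedge D,N\wedge E)\xrightarrow{(x\wedge D)^*}\maps(D,N\wedge E),
\]
so it is null too.

For the last assertion, take $N=\Sigma^{0,me}P\wedge P^\vee$, and let $x$ be adjoint to $\tau^m$. Then $\tau^m$ factors through $x\wedge P$. The spectrum $N$ is $me$-effective in case (1) and $(me-r)$-effective in case (2). In case (1), $\rho$ is nilpotent by Lemma~\ref{lem:nil}(2).
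\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Put $N=\Sigma^{0,me}(\MGL/\ell^\nu)^{\wedge(m+1)}$ and $x=\tau^{\wedge m}\wedge1$, using $\MGL/4$ if $\ell^\nu=2$. The action of $\tau^m$ on $E/\ell^\nu$ is $x\wedge E/\ell^\nu$ followed by $m+1$ applications of the pairing. No associativity is needed for this. By Lemma~\ref{lem:nil}(3), Theorem~\ref{thm:all} applies and gives (2).

Clearly (2) implies (3). Assume (3), and suppose that $me<d$. Apply (3) to the cover $Y\to U$ of \S\ref{ss:lower}. The boundary of $\tau^ma$ in the defect is zero, so $\tau^ma$ lifts to $H^{d,me}(U;\ZZ/\ell^\nu)$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\section{Applications and consequences}\label{sec:applications}

\subsection{Integral coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $F$ be the fiber of $E\to E^{\et}$, which is acyclic. Over a field, the plus part of rational motivic spectra satisfies \'etale hyperdescent \cite[Theorems 16.2.13 and 16.2.18]{CD}. Pullback preserves acyclic objects, so checking on residue fields gives $F_{\QQ}^+\simeq0$. The minus part vanishes over fields that are not formally real, and it vanishes for $\MGL$-modules. Thus $F_{\QQ}\simeq0$, and $\Gamma(S,F)$ is a $J$-local torsion spectrum. It vanishes modulo each $\ell\in J$, by Theorem~\ref{thm:comp} and Lemma~\ref{lem:nil}. Hence it is zero.
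\end{proof}

\begin{remark}
The integral statement \cite[Theorem 1.9]{ELSO} is of a different kind: it describes $E^{\et}$ as the Bousfield localization of $E$ at $\MZ^{\et}$. That description needs a restriction on $E$. Indeed $\MZ\wedge\KGL$ is rational, as it carries an isomorphism between the additive and multiplicative formal groups. So over the complex numbers $\KGL/\ell$ is $\MZ^{\et}$-acyclic, although $\KGL^{\et}/\ell\not\simeq0$.
\end{remark}

\subsection{Bott inversion}
We explain how the descent statement of \cite[Theorem 1.6]{ELSO} follows in the limit. Its hypotheses imply ours, because on a Noetherian scheme the cohomological dimensions of the residue fields are bounded by those at the generic points \cite[X, Corollaire 2.4]{SGA4}.

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, the spectrum $E'=E/\ell^\nu[\tau^{-1}]$ is \'etale local for every $\MGL_S$-module $E$.
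\end{corollary}

\begin{proof}
Let $X$ be smooth and of finite presentation over $S$, and let $q\in\ZZ$. If $E$ is a compact module, the terms of the telescope defining $E'\tw q$ are eventually $\pvcd_\ell(X)$-effective. So $\Phi(X,E'\tw q)\simeq0$ by Propositions~\ref{prop:general} and~\ref{prop:formal}(1). Passing to colimits gives the same for every $E$. Hence the fiber $F$ of $E'\to E'^{\et}$ satisfies $F\wedge M\simeq0$, and $F/\ell\simeq0$ by Lemma~\ref{lem:nil}(3). The spectrum $F$ is $\ell$-local, and it is rationally trivial as in the preceding proof. So it is zero.
\end{proof}

\subsection{Base change}
The null-homotopy \eqref{eq:null} survives any pullback. So for a hypercover and a class $x$ defined over $S$, the conclusion of Theorem~\ref{thm:all} holds for all motivic spectra over \emph{every} $S$-scheme. For instance, let $\tau$ have weight one over an algebraically closed field $k_0$, and let $K$ be any extension of $k_0$. If a Galois extension of $K$ is defined over a subfield of transcendence degree $n$ over $k_0$, then $\tau^n$ annihilates its defects. This holds whatever the cohomological dimension of $K$.

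\section{A counterexample in infinite dimension}\label{sec:counter}

The idea is to lower the cohomological dimension of all residue fields by maps that are injective on $K$-theory. It was suggested by Dranishnikov's infinite-dimensional compacta of finite cohomological dimension \cite{Dra}, and by Merkurjev's towers of function fields. Let $k=\overline{\QQ}(t_1,t_2,\dots)$.

\subsection{The ring}

\begin{lemma}\label{lem:C1}
There is a $k$-algebra $R$ whose residue fields are $C_1$, such that $\pi_*\Gamma(k,E)\to\pi_*\Gamma(R,E)$ is injective for every $\KGL_k$-module $E$.
\end{lemma}

\begin{proof}
Let $A$ be a finitely generated $k$-algebra. Let $Z\subset\PP^n_A$ be the zero scheme of a form of degree $\delta$, where $1\leq\delta\leq n$. We claim that $\pi_*\Gamma(A,E)\to\pi_*\Gamma(Z,E)$ is injective.

Let $j$ be the inclusion of the complement of $Z$. The class $\gamma=1-[\mathcal O(-\delta)]\in K_0(\PP^n_A)$ satisfies $j^*\gamma=0$. If $x$ dies on $Z$, its pullback to $\PP^n_A$ factors through $j_\#j^*E$, and so $\gamma x=0$. By the projective bundle formula, $\pi_*\Gamma(\PP^n_A,E)$ is the direct sum of the groups $[\mathcal O(-i)]\cdot\pi_*\Gamma(A,E)$ for $0\leq i\leq n$. Hence $x=0$.

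Restrict Jouanolou's affine bundle over $\PP^n_A$ to $Z$. This gives a finitely generated $A$-algebra $A'$ with $\Gamma(A',E)\simeq\Gamma(Z,E)$, such that the form has a zero in $\PP^n(A')$. Start from $k$ and iterate. All rings involved are countable, so we can arrange that every such form over every stage is eventually treated. Let $R$ be the colimit.

Injectivity follows by continuity. A form over a residue field of $R$ lifts to $R$ after scaling. If its degree is positive and less than its number of variables, it therefore has a nontrivial zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Take $R$ as in Lemma~\ref{lem:C1}. A $C_1$ field has cohomological dimension at most $1$. Since $\ell$ is invertible in $R$, the spectrum $\KGL/\ell$ computes $K_*(R;\ZZ/\ell)$.

Let $\tau$ be the Bott element over $\overline{\QQ}$ attached to a primitive $\ell$th root of unity, and let $\beta\in K_2(\overline{\QQ};\ZZ/\ell)$ be its image. By Suslin's computation of the $K$-theory of algebraically closed fields, $\beta$ is not nilpotent over any extension field. Put $k_n=\overline{\QQ}(t_{n+1},t_{n+2},\dots)$. Iterated residues give a $\beta$-linear map
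\[
\partial\colon K_*(k;\ZZ/\ell)\to K_{*-n}(k_n;\ZZ/\ell),\qquad\partial\{t_1,\dots,t_n\}=\pm1.
\]

For (1), take $n=i+2$. The class $\beta^{-1}\{t_1,\dots,t_n\}$ does not come from $K_i(k;\ZZ/\ell)$, since its residue is nonzero and $K_{-2}(k_n;\ZZ/\ell)=0$. So it has nonzero image in the homotopy of the $\KGL$-module $\cof(\KGL/\ell\to\KGL/\ell[\beta^{-1}])$. By Lemma~\ref{lem:C1}, this image stays nonzero over $R$.

For (2), take $n=2m+1$ and $K=k(t_1^{1/\ell},\dots,t_n^{1/\ell})$. Put $W=\cof(\Sigma^\infty_+\Spec K\to\one)$. The join model of the \v{C}ech nerve shows that $D=\colim_sW^{\wedge s}$ corepresents the defect of $K/k$. Let $E=\KGL\wedge D$, and consider the cover $\Spec(R\otimes_kK)\to\Spec R$.

Suppose that $\tau^m$ annihilates the defect of $E/\ell$. Applying this to the unit map $D\to\KGL/\ell\wedge D$, we find that $\beta^m$ maps to zero in $\pi_{2m}\Gamma(R,\KGL/\ell\wedge D)$. By Lemma~\ref{lem:C1}, the same is true over $k$.

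The cofiber of $W^{\wedge s}\to W^{\wedge(s+1)}$ is a sum of copies of $\Sigma^{s+1}\Sigma^\infty_+\Spec K$. Moreover $\Gamma(k,\KGL/\ell\wedge\Sigma^\infty_+\Spec K)$ is the mod $\ell$ $K$-theory of the field $K$, which is connective. Since $n=2m+1$, it follows that $\beta^m$ already maps to zero in $\pi_{2m}\Gamma(k,\KGL/\ell\wedge W^{\wedge n})$.

Each class $t_j\colon\Sigma\one\to\KGL/\ell$ with $j\leq n$ vanishes over $K$, so it extends over $\Sigma W$. Multiplying these extensions gives $\beta^m\{t_1,\dots,t_n\}=0$ in $K_*(k;\ZZ/\ell)$. Applying $\partial$ gives $\beta^m=0$ over $k_n$, a contradiction. \qed

\appendix

\section{Witt cohomology of valuation rings}

Let $B=\Spec\ZZ[1/2]$. The spectrum $\HW\in\SH(B)$ of \cite[\S3]{Bac22} is the $\GG_m$-spectrum each of whose terms is the Nisnevich cohomology of the Witt sheaf. Its bonding maps are multiplication by $\langle t\rangle-1$, where $\langle t\rangle$ is the rank one form given by the coordinate of $\GG_m$.

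We claim no novelty for the next statement. The proof is the cdh version of an argument in \cite[\S2]{Bac22}, where such an extension is announced. See also the final section of \cite{BEM} on Hermitian $K$-theory.

\begin{proposition}\label{prop:witt}
Let $V$ be a henselian valuation ring over $B$ with residue field $\kappa$. Then $\Gamma(V,\HW/2)\to\Gamma(\kappa,\HW/2)$ is an equivalence.
\end{proposition}

\begin{proof}
We work on the cdh site of $B$-schemes of finite type, and extend sheaves to all $B$-schemes by continuity. Let $\mathbf W$, $\mathbf I^j$ and $\mathbf H^j$ be the sheaves associated with the Witt ring, the powers of its fundamental ideal, and $H^j_{\et}(-,\ZZ/2)$. We regard them as sheaves of spectra, so that their values are cdh cohomology spectra and ``$/2$'' denotes a cofiber. Put $\mathbf I^{-1}=\mathbf I^0=\mathbf W$ and $\mathbf H^{-1}=0$.

The Witt ring of a $\ZZ[1/2]$-algebra is invariant under henselian surjections. So the stalks of these sheaves at a henselian valuation ring are their values on its residue field. By the Milnor conjecture, in the form given by Jacobson \cite[Theorem 2.1]{Bac22}, there are multiplicative isomorphisms $\mathbf I^j/\mathbf I^{j+1}\cong\mathbf H^j$ which send $\langle a\rangle-1$ to the Kummer class $(a)$.

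\emph{Step 1: $(\mathbf W/2,\mathbf W/2,\dots)$ is an $\Aff^1$-invariant $\GG_m$-spectrum.} Let $\tau\in H^{0,1}(B;\ZZ/2)$ be the nonzero class. By Theorem~\ref{thm:BEM}, the spectrum $\MZ/(2,\tau)\tw j$ represents $\mathbf H^j$. So $\mathbf H^j$ is $\Aff^1$-invariant, and $(t)\colon\mathbf H^j\to\Omega_{\GG_m}\mathbf H^{j+1}$ is an equivalence.

Fix $X$ of finite type over $B$, and consider the maps
\begin{equation}\label{eq:witt}
(\mathbf I^j/2)(X)\to(\mathbf I^j/2)(X\times\Aff^1),\qquad(\mathbf I^j/2)(X)\xrightarrow{\langle t\rangle-1}(\Omega_{\GG_m}\mathbf I^{j+1}/2)(X).
\end{equation}
If $F$ is a field with $\vcd_2(F)<j$, then $I^j(F(\sqrt{-1}))=0$. Hence $I^j(F)$ is torsion free and $I^{j+1}(F)=2I^j(F)$ \cite[\S35]{EKM}. By Lemma~\ref{lem:valuative}, the map $\mathbf I^j/2\to\mathbf H^j$ is therefore an equivalence on every scheme of finite type with $\pvcd_2<j$. So the maps \eqref{eq:witt} are equivalences for $j>\pvcd_2(X)+1$. Descending induction along the sequences $\mathbf I^{j+1}\to\mathbf I^j\to\mathbf H^j$ gives the same for $j=-1$, which is the claim.

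\emph{Step 2: this spectrum computes $\Gamma(-,\HW/2)$.} Let $\lambda$ be the left adjoint to restriction from cdh motivic spectra on all $B$-schemes of finite type to $\SH(B)$. By the theorem of Cisinski and Khan \cite{Kha}, the value of $\lambda(A)$ on $X$ is $\Gamma(X,A)$. One computes $\lambda(A)$ by left Kan extending each term of $A$ and then localizing.

The Witt group commutes with filtered colimits and is invariant under henselian surjections. By Mathew's criterion \cite[Proposition A.0.1]{EHKSY}, it is left Kan extended from smooth $\ZZ[1/2]$-algebras. The colimits involved are sifted, so this also holds in spectra. Hence the natural map from the termwise left Kan extension of $\HW/2$ to $(\mathbf W/2,\mathbf W/2,\dots)$ is termwise a cdh-local equivalence. By Step 1 its target is already local, so the target is $\lambda(\HW/2)$.

Thus $\Gamma(-,\HW/2)\simeq\mathbf W/2$. Evaluating at the points $V$ and $\kappa$ identifies the map in the statement with the reduction modulo $2$ of the isomorphism $W(V)\to W(\kappa)$.
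\end{proof}

\end{document}
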